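\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\newcommand{\rr}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lam}{\mathrm{lam}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
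\numberwithin{equation}{section}

\title[Liouville's theorem for matrix groups]{Liouville's theorem for Sobolev maps with differential in a noncompact matrix group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closed, connected, self-adjoint groups $G\subseteq GL(n,\rr)$ for which every $W^{1,1}$ solution of $Du\in G$ is smooth. This answers, for such groups, a question raised by Arroyo-Rabasa. An irreducible group has this property if and only if it is compact or complex-linear; for all the others we construct H\"older solutions whose gradient is unbounded on every open set. For the Lorentz group in dimension $n\geq3$ we find the sharp threshold: all $W^{1,s}$ solutions are affine if and only if $s\geq2$. In signature $(p,q)$ with $p\leq q$, we prove rigidity in $W^{1,p+1}$ and show that it fails in $W^{1,s}$ for $s<\max\{2,p\}$.
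\end{abstract}
\maketitle

\section{Introduction}

Given a Lie subgroup $G$ of $GL(n,\rr)$, we study the Sobolev solutions $u:\Om\subseteq\rr^n\to\rr^n$ of the differential inclusion
\begin{equation}\label{eq_inclusion}
Du(x)\in G\qquad\text{for a.e.~$x\in\Om$,}
\end{equation}
that is, the maps which preserve almost everywhere the flat geometric structure with group $G$. Two regularity results are classical. If $G\subseteq SO(n)$, solutions are affine, by Reshetnyak's form of Liouville's theorem \cite{Re}. If $G$ commutes with a complex structure, they are holomorphic, by Weyl's lemma. Both statements hold in $W^{1,1}_\loc$. The conformal group behaves differently: for $n\geq3$, its Liouville theorem holds in $W^{1,n}_\loc$ \cite{Re} and fails in $W^{1,s}_\loc$ for $s<n/2$ \cite{IM} (see also \cite{Ya}). In \cite[Section 5.7]{AR}, Arroyo-Rabasa asks which properties of $G$ ensure that all $W^{1,1}_\loc$ solutions of \eqref{eq_inclusion} are smooth, and in fact affine.

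The usual tests do not decide the matter. The identity component $SO_0(1,n-1)$ of the Lorentz group contains no two matrices whose difference has rank one, and the linearization of \eqref{eq_inclusion} is Killing's equation, which satisfies Korn's inequality. Unlike the conformal group, it consists of volume-preserving matrices and stays away from the singular ones. Nevertheless, it admits irregular solutions.

\medskip
We answer the question for the closed connected groups which are stable under transposition. Up to a linear change of variables, this class contains the identity component of every real reductive algebraic group \cite{Mo}. The answer is that the two classical mechanisms are the only ones. For an irreducible group $G$, it reads
\begin{equation}\label{eq_intro_dichotomy}
\text{all $W^{1,1}_\loc$ solutions are smooth}\quad\Longleftrightarrow\quad\text{$G$ is compact or commutes with a complex structure.}
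\end{equation}
In all the remaining cases there are solutions in $W^{1,s}$, for some $s>1$, which are H\"older continuous of every order below $1$ and whose gradient is unbounded on every open set (\cref{teo_flexible}). Reducible groups are classified in \cref{teo_classification}, and the groups with only affine solutions in \cref{cor_affine}.

\medskip
We then look for the critical exponent when $G=SO_0(p,q)$, with $1\leq p\leq q$ and $p+q\geq3$. We prove in \cref{teo_isometries} that
\begin{equation}\label{eq_intro_pq}
\begin{aligned}
&s\geq p+1&&\Longrightarrow\quad\text{every $W^{1,s}_\loc$ solution is locally affine,}\\
&s<\max\{2,p\}&&\Longrightarrow\quad\text{there are nowhere $C^1$ solutions in $W^{1,s}$.}
\end{aligned}
\end{equation}
For the Lorentz group the two ranges are complementary, so the threshold is exactly $2$ in every dimension $n\geq3$, with the endpoint on the rigid side. For $p\geq2$ we do not decide the range $p\leq s<p+1$.

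\medskip
The paper is organized as follows. \Cref{sec:prem} collects the facts on matrix groups and laminates that we use.

\Cref{sec:construction} contains the constructions, for an arbitrary closed set of matrices. They belong to the convex integration method of \cite{MS}, with laminates escaping to infinity as in \cite{Fa,AFS,KMSX}. The distance of a gradient from $G$ is moved onto a small set where the gradient is huge and points in an asymptotic direction of $G$. For the Lorentz group this cannot be done starting from an arbitrary matrix, because an average of Lorentz matrices preserves the future cone. \Cref{prop_cone} therefore keeps the error inside a slowly opening convex cone.

\Cref{sec:groups} proves \eqref{eq_intro_dichotomy} through an algebraic alternative. Either $G$ has enough asymptotic directions of rank one, or the convex hull of its asymptotic directions is the whole matrix space. In the second case the laminates are provided by the convexity theorem of Kirchheim and Kristensen \cite{KK}, which also underlies Ornstein's $L^1$ non-inequality \cite{Or} (cf.~\cite{CFM}).

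\Cref{sec:isometries} proves \eqref{eq_intro_pq}. For the rigidity part, write $x=(x',x'')$ and $y=u(x)=(y',y'')$ in $\rr^p\times\rr^q$. In the coordinates $X=(y',x'')$, $Y=(x',y'')$, the tangent planes to the graph of $u$ are graphs of \emph{Euclidean} rotations; this is the Potapov--Ginzburg transform of operator theory \cite{AI}. The mixed derivatives then cancel in the identities satisfied by a natural measure $\mu$ on the graph, and one obtains
\begin{equation}\label{eq_intro_ultra}
\Delta_X\mu=\Delta_Y\mu.
\end{equation}
We deduce from \eqref{eq_intro_ultra} that the graph is locally a finite union of planes, without knowing in advance that $u$ is continuous or injective.

\Cref{sec:connection} lists examples and compares our results with the literature.

\section{Preliminaries}\label{sec:prem}

\subsection{Main notation}
We write $\MM$ for the space of real $n\times n$ matrices, $|X|$ for the Frobenius norm, $I$ for the identity and $a\otimes b=ab^T$. Cubes are open, and the $C^\alpha$ norm is the sum of the supremum and the H\"older seminorm. A \emph{solution} is a map in $W^{1,1}_\loc(\Om;\rr^n)$ satisfying \eqref{eq_inclusion}, where $\Om$ is open. The constant $C$ may change from line to line.

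\subsection{Matrix groups}
A \emph{self-adjoint group} is a closed connected subgroup $G$ of $GL(n,\rr)$ such that $G^T=G$. We use the following standard facts (see \cite[Chapter I, \S1]{Kn}). The Lie algebra $\g$ is reductive. Thus every ideal $\h$ has a complementary ideal, and $\h$ is the sum of $[\h,\h]$ and a central subspace of $\g$. Every $A\in G$ has a \emph{Cartan decomposition} $A=k\exp Z$, with $k\in G\cap SO(n)$ and $Z\in\g$ symmetric. The orthogonal complement of an invariant subspace is invariant.

A group acting on $W$ is \emph{absolutely irreducible} if it spans $\End(W)$. By the theorems of Schur and Burnside, an irreducible group is either absolutely irreducible or commutes with a complex structure, and not both.

We record the two classical regularity results (see \cite{Re} and \cite[Section 2]{Mu}).

\begin{lemma}\label{lem_classical}
Let $u\in W^{1,1}_\loc(\Om;\rr^n)$.
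\begin{itemize}
\item[(i)] If $Du\in SO(n)$ a.e., then $u$ is locally affine.
\item[(ii)] If $Du$ belongs a.e.~to a linear subspace of $\MM$ without rank-one matrices, then $u$ is real analytic.
\end{itemize}
\end{lemma}

In (ii), $u$ is a distributional solution of an elliptic system with constant coefficients, so no further integrability is needed.

\subsection{Laminates}
If $X=(1-\lambda)X_1+\lambda X_2$, with $\lambda\in(0,1)$ and $X_1-X_2$ of rank one, \emph{splitting} the atom $X$ of a measure means replacing $\delta_X$ by $(1-\lambda)\delta_{X_1}+\lambda\delta_{X_2}$. A \emph{laminate} with barycenter $F$ is a measure obtained from $\delta_F$ by finitely many splittings. Translates and dilates of laminates are laminates. For $w:\MM\to[0,\infty)$ we set
\[
w^\lam(F)=\inf\left\{\int w\,d\nu:\ \nu\text{ is a laminate with barycenter }F\right\}.
\]
This function is \emph{rank-one convex}, that is, convex along all lines of rank-one direction.

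The next statement is \cite[Lemma 3.2]{MS}. The H\"older bound follows by interpolation between the uniform and the Lipschitz bound.

\begin{lemma}\label{lem_realization}
Let $\nu=\sum_j\lambda_j\delta_{X_j}$ be a laminate with barycenter $F$ and distinct atoms, let $Q$ be a cube and let $\alpha\in(0,1)$. For all small $\delta>0$ there is a Lipschitz map $\varphi:\rr^n\to\rr^n$, vanishing outside $Q$, such that $\|\varphi\|_{C^\alpha}\leq\delta$ and
\[
\big|\{x\in Q:|F+D\varphi(x)-X_j|<\delta\}\big|=\lambda_j|Q|\qquad\text{for every $j$.}
\]
Moreover, almost all of $Q$ is covered by disjoint cubes of diameter less than $\delta$, on each of which $\varphi$ is affine.
\end{lemma}

We also need the following case of \cite[Theorem 1.1]{KK}.

\begin{theorem}[Kirchheim--Kristensen]\label{teo_KK}
Let $f:\MM\to\rr$ be rank-one convex and positively $1$-homogeneous, and let $R$ have rank one. Then there is a linear function $\ell\leq f$ with $\ell(R)=f(R)$.
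\end{theorem}

\section{Construction of irregular solutions}\label{sec:construction}
Throughout this section, $\Sigma$ is a closed subset of $\MM$ containing $I$, and $s\in[1,\infty)$.

\begin{definition}
A matrix $F$ is \emph{$s$-flexible for $\Sigma$} if, for every bounded open set $\Om$, there is a map $u$ such that:
\begin{itemize}
\item[(a)] $u-Fx$ belongs to $W^{1,s}_0(\Om;\rr^n)$ and to $C^\alpha(\overline\Om;\rr^n)$ for every $\alpha<1$;
\item[(b)] $Du\in\Sigma$ a.e.~in $\Om$;
\item[(c)] $Du$ is essentially unbounded on every nonempty open subset of $\Om$.
\end{itemize}
\end{definition}

Taking a cube for $\Om$ and extending $u-Fx$ periodically, one obtains a map with (b) and (c) on the whole of $\rr^n$.

\subsection{The iteration}
\begin{proposition}\label{prop_iteration}
Let $k_0\geq1$ and $C_0>0$. For every integer $k\geq k_0$, let $\cU_k\subseteq\MM$ be open, and let $\Psi_k:\cU_k\to(0,\infty)$ be upper semicontinuous, with $\dist(\cdot,\Sigma)\leq C_0\Psi_k$. Assume that every $F\in\cU_k$ is the barycenter of a laminate $\nu$, supported in $\cU_{k+1}$, such that
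\begin{equation}\label{eq_step}
\int\Psi_{k+1}\,d\nu<\frac12\Psi_k(F),\qquad\int|X-F|^s\,d\nu(X)<C_0\Psi_k(F),\qquad\max_{X\in\supp\nu}|X|>k.
\end{equation}
Then every $F\in\cU_{k_0}$ is $s$-flexible for $\Sigma$.
\end{proposition}

\begin{proof}
We construct maps $u_k$ and families $\mathcal Q_k$ of disjoint cubes covering almost all of $\Om$, such that $u_k$ is affine on each $Q\in\mathcal Q_k$, with gradient $F_Q\in\cU_k$. We start from $u_{k_0}=Fx$ and any such family.

Given $Q\in\mathcal Q_k$, apply \cref{lem_realization} to the laminate associated with $F_Q$, with $\alpha=k/(k+1)$ and $\delta\leq2^{-k}$. This gives a map $\varphi_Q$ and a family of subcubes. The set $\cU_{k+1}$ is open and $\Psi_{k+1}$ is upper semicontinuous. Hence, for small $\delta$, the distribution of $F_Q+D\varphi_Q$ on $Q$ is concentrated on $\cU_{k+1}$ and satisfies the first two inequalities in \eqref{eq_step}, and $|F_Q+D\varphi_Q|>k$ on some subcube. Set $u_{k+1}=u_k+\sum_Q\varphi_Q$, and let $\mathcal Q_{k+1}$ consist of all the subcubes. Then
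\[
\int_\Om\Psi_k(Du_k)\,dx\leq C2^{-k},\qquad\int_\Om|Du_{k+1}-Du_k|^s\,dx\leq C2^{-k},\qquad\|u_{k+1}-u_k\|_{C^{k/(k+1)}}\leq2^{1-k}.
\]
Thus $u_k$ converges to a map $u$ satisfying (a). Property (b) follows from $\dist(Du_k,\Sigma)\leq C_0\Psi_k(Du_k)$.

For $Q\in\mathcal Q_k$ we have $u-u_k\in W^{1,s}_0(Q;\rr^n)$, so the average of $Du$ on $Q$ is $F_Q$. Every nonempty open subset of $\Om$ contains a cube of $\mathcal Q_k$ for all large $k$. It therefore contains a cube of $\mathcal Q_{k+1}$ on which this average has norm greater than $k$. This proves (c).
\end{proof}

\subsection{Asymptotic directions of rank one}
The first construction applies even when the convex hull of $\Sigma$ is far from being the whole space.

\begin{proposition}\label{prop_cone}
Let $\{a_i\}$ and $\{b_j\}$ be bases of $\rr^n$ consisting of unit vectors, and set $K_{ij}=a_i\otimes b_j$. Assume that, for some $\gamma\in[0,1)$,
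\begin{equation}\label{eq_rate}
\dist(tK_{ij},\Sigma)\leq Ct^\gamma\qquad\text{for every $t\geq1$ and all $i,j$.}
\end{equation}
Then $I+\sum_{i,j}K_{ij}$ is $s$-flexible for $\Sigma$, for every $s\in[1,2)$.
\end{proposition}

\begin{proof}
Below, $k$ is always large, and the constants $c,C>0$ do not depend on it. Let
\[
\cR_k=\Big\{\Big(\sum_i\alpha_ia_i\Big)\otimes\Big(\sum_j\beta_jb_j\Big):\ |\alpha_i-1|,\,|\beta_j-1|<\frac12-\frac1k\ \text{ for all $i,j$}\Big\},
\]
and let $\cC_k$ be the convex hull of $\cR_k$. The coordinates of any $R\in\cR_k$ in the basis $\{K_{ij}\}$ lie between $1/4$ and $9/4$. The identity
\[
a\otimes b\pm\delta^2K_{ij}=\tfrac12(a+\delta a_i)\otimes(b\pm\delta b_j)+\tfrac12(a-\delta a_i)\otimes(b\mp\delta b_j)
\]
shows that $\cC_k$ is open. With $\delta=1/(k(k+1))$, it also gives
\begin{equation}\label{eq_margin}
R+E\in\cC_{k+1}\qquad\text{whenever $R\in\cR_k$ and $|E|\leq ck^{-4}$.}
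\end{equation}
Set $T_k=2^{k^2}$ and $L_k=k^5T_k$, and define
\[
\cU_k=\big\{F:\ |F|<T_k\ \text{ and }\ F\in\Sigma+d\,\cC_k\text{ for some }d\in(0,T_k)\big\}.
\]
For $F\in\cU_k$, let $g_k(F)$ be the infimum of these $d$, and put $\Psi_k=T_{k+1}^{s-1}g_k+4^{-k}$. The set $\cU_k$ is open and contains $I+\sum K_{ij}$. The function $\Psi_k$ is upper semicontinuous, and $\dist(\cdot,\Sigma)\leq C\Psi_k$. It remains to verify \eqref{eq_step}. Let $C_1=1+\sup\{|R|:R\in\bigcup_k\cR_k\}$ and
\[
\mathcal G_k=\{Z\in\cU_{k+1}:\ g_{k+1}(Z)\leq L_k,\ |Z|>k\}.
\]

\smallskip\noindent
{\bf Step 1. Removing one rank-one term.} Let $|B|\leq C_1T_k$, $R\in\cR_k$ and $0<t\leq T_k$. We claim that $B+tR$ is the barycenter of a laminate
\begin{equation}\label{eq_claim}
(1-m)\delta_B+m\nu',\qquad\text{with }0<m\leq Ct/T_{k+1}\text{ and }\supp\nu'\subseteq\mathcal G_k.
\end{equation}
First split $B+tR$ into $B$ and $X=B+L_kR$, the latter with weight $t/L_k$. Enumerate the $K_{ij}$ as $K_1,\ldots,K_N$ and write $R=\sum_lc_lK_l$. With $\tau=T_{k+1}/2$, set
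\[
X_l=X-T_k\sum_{i\leq l}c_iK_i,\qquad Z_l=X_l+\tau K_l,\qquad\lambda_l=c_lT_k/\tau.
\]
Then $X_0=X$, and we have the splittings
\[
X_{l-1}=(1-\lambda_l)X_l+\lambda_lZ_l\quad(l=1,\ldots,N),\qquad X_N=k^{-5}B+(1-k^{-5})X.
\]
This cycle sends a fraction at most $CT_k/\tau$ of the mass of $X$ to the $Z_l$, returns a fraction at most $1-k^{-5}$ to $X$, and sends the rest to $B$. Repeat it until the fraction left at $X$ is less than $L_k/\tau$. The total fraction sent to the $Z_l$ is at most $Ck^5T_k/\tau=CL_k/\tau$. This gives the bound on $m$.

By \eqref{eq_rate}, there is $A_l\in\Sigma$ with $|A_l-\tau K_l|\leq C\tau^\gamma\leq T_k$. Therefore
\[
Z_l=A_l+L_k(R+E_l),\qquad X=I+L_k(R+E_0),\qquad\text{with }|E_l|,|E_0|\leq CT_k/L_k=Ck^{-5}.
\]
Since $L_k/T_{k+1}\to0$, the norms of $X$ and $Z_l$ lie strictly between $k$ and $T_{k+1}$. By \eqref{eq_margin}, these matrices belong to $\mathcal G_k$, and the claim is proved.

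\smallskip\noindent
{\bf Step 2. Conclusion.} Let $F\in\cU_k$. We can write $F=A+d\sum_{i=1}^r\theta_iR_i$, where $A\in\Sigma$, $R_i\in\cR_k$, $\theta_i>0$, $\sum\theta_i=1$, and
\[
0<d<T_k,\qquad dT_{k+1}^{s-1}\leq\Psi_k(F).
\]
Put $\eps=L_k/T_{k+1}$ and $B_i=F-(1-\eps)d\sum_{l\leq i}\theta_lR_l$. Then $|B_i|\leq C_1T_k$ and $B_{i-1}=B_i+(1-\eps)d\theta_iR_i$. Applying \eqref{eq_claim} for $i=1,\ldots,r$, we obtain a laminate $\nu$ with barycenter $F$. One of its atoms is $B_r=A+\eps d\sum\theta_iR_i$, which lies in $\cU_{k+1}$ and satisfies $g_{k+1}(B_r)\leq\eps d$. The others lie in $\mathcal G_k$, and their total mass is positive and at most $Cd/T_{k+1}$. Consequently,
\[
\int|X-F|^s\,d\nu\leq Cd^s+CdT_{k+1}^{s-1}\leq C\Psi_k(F),\qquad\int g_{k+1}\,d\nu\leq C\frac{dL_k}{T_{k+1}}.
\]
The second bound yields
\[
\int\Psi_{k+1}\,d\nu\leq\Big(\frac14+Ck^5\,2^{(2k+3)(s-1)-(2k+1)}\Big)\Psi_k(F).
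\]
As $s<2$, the factor is less than $1/2$ for large $k$, and \cref{prop_iteration} applies.
\end{proof}

\subsection{Reduction to the asymptotic cone}
The \emph{asymptotic cone} of $\Sigma$ is
\[
\cK=\{K\in\MM:\ \dist(tK,\Sigma)=o(t)\text{ as }t\to+\infty\}.
\]
The functions $K\mapsto\dist(tK,\Sigma)/t$ are $1$-Lipschitz. Hence $\cK$ is a closed cone and the convergence is uniform on its unit sphere. Thus, for every $\eta>0$, there is $C_\eta$ such that
\begin{equation}\label{eq_uniform}
\dist(K,\Sigma)\leq\eta|K|+C_\eta\qquad\text{for every $K\in\cK$.}
\end{equation}
We set
\[
w_s(X)=\dist(X,\cK)(1+|X|)^{s-1},\qquad\eps_s=\frac{6^{-s}}{2\sqrt n}.
\]

\begin{proposition}\label{prop_transfer}
If $w_s^\lam(F)<\eps_s$ whenever $|F|\leq1$, then every matrix is $s$-flexible for $\Sigma$.
\end{proposition}

\begin{proof}
The inequality $\int w_s\,d\nu<\eps_s$ is stable under small translations of $\nu$. By compactness, there is $\Lambda$ such that every matrix of norm at most $1$ is the barycenter of a laminate which satisfies this inequality and is supported in $\{|X|\leq\Lambda\}$. Choose $\eta$, and then $T_0\geq\sqrt n$, so that
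\[
\Big(\eta\Lambda+\frac{C_\eta}{6T_0}\Big)(1+\Lambda)^{s-1}\leq\eps_s.
\]
Let $\Psi(X)=\dist(X,\Sigma)(T_0+|X|)^{s-1}$. A point of the cone $\cK$ nearest to $X$ has norm at most $|X|$. Hence \eqref{eq_uniform} gives
\begin{equation}\label{eq_scaled}
\Psi(6TX)\leq(6T)^s\big(w_s(X)+\eps_s\big)\qquad\text{for $T\geq T_0$ and $|X|\leq\Lambda$.}
\end{equation}

Fix $F\in\MM$, and set $T=T_0+|F|$ and $d=\dist(F,\Sigma)$. Since $I\in\Sigma$, we have $d\leq T$. Write $F=A+\sum_{i=1}^rR_i$, where $A\in\Sigma$ is a nearest point and the $R_i$ are the nonzero terms of the singular value decomposition of $F-A$. Then $\sum|R_i|\leq\sqrt n\,d$. With
\[
F_i=F-\sum_{l\leq i}R_l,\qquad\lambda_i=\frac{|R_i|}{4T},\qquad Y_i=F_i+\frac{R_i}{\lambda_i},
\]
we have the splittings $F_{i-1}=(1-\lambda_i)F_i+\lambda_iY_i$, with $F_r=A$ and $|Y_i|\leq6T$. The atoms $Y_i$ have total mass at most $\sqrt n\,d/(4T)$. Replace each of them by the dilate, by the factor $6T$, of the laminate chosen above for $Y_i/(6T)$. By \eqref{eq_scaled}, the resulting laminate $\nu$ satisfies
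\[
\int\Psi\,d\nu\leq\frac{\sqrt n\,d}{4T}\,2\eps_s(6T)^s=\frac14\Psi(F),\qquad\int|X-F|^s\,d\nu\leq d^s+CdT^{s-1}\leq C\Psi(F).
\]
Take $\cU_k=\MM$ and $\Psi_k=\Psi+4^{-k}$. The first two inequalities in \eqref{eq_step} hold. To obtain the third, split an atom $X$ into $X+R$ and $X-\lambda R/(1-\lambda)$, where $R$ has rank one and $|X+R|>k$. For small $\lambda$ the two strict inequalities persist, and \cref{prop_iteration} applies.
\end{proof}

\begin{corollary}\label{cor_KK}
Assume that no nonzero linear function is nonpositive on $\cK$. Then there is $s>1$ such that every matrix is $s$-flexible for $\Sigma$.
\end{corollary}

\begin{proof}
The function $f=w_1^\lam$ is nonnegative, $1$-Lipschitz, rank-one convex and positively $1$-homogeneous, and it vanishes on $\cK$. Let $R$ have rank one. The function $\ell$ of \cref{teo_KK} is nonpositive on $\cK$, so $\ell=0$ and $f(R)=0$. For every $X$ and $\lambda\in(0,1)$,
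\[
f(X+R)\leq(1-\lambda)f(X)+\lambda f(X+R/\lambda)=(1-\lambda)f(X)+f(\lambda X+R).
\]
Letting $\lambda\to0$ gives $f(X+R)\leq f(X)$. Hence $f\equiv0$.

As in the previous proof, there is $\Lambda$ such that every matrix of norm at most $1$ is the barycenter of a laminate supported in $\{|X|\leq\Lambda\}$ with $\int w_1\,d\nu<\eps_2/2$. Choose $s\in(1,2)$ with $(1+\Lambda)^{s-1}\leq2$. Then $\int w_s\,d\nu<\eps_2\leq\eps_s$, and \cref{prop_transfer} applies.
\end{proof}

\section{Noncompact absolutely irreducible groups are flexible}\label{sec:groups}

\subsection{Statements}
The closure of a group in $\MM$ may contain singular matrices. To obtain gradients in $G$ itself, we work with the closed set
\[
\Sigma_G=\{A\in G:\det A\geq1\}.
\]

\begin{theorem}\label{teo_flexible}
Let $G$ be a noncompact, absolutely irreducible, self-adjoint group. Then there are $s>1$ and a matrix which is $s$-flexible for $\Sigma_G$. If $\g$ contains a symmetric matrix whose largest eigenvalue is simple, any $s\in[1,2)$ can be chosen.
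\end{theorem}

For a $G$-invariant subspace $W$, let
\[
G_W=\{A\in G:\ A=I\text{ on }W^\perp\}.
\]
We regard it as a closed subgroup of $GL(W)$, and denote its identity component by $G_W^0$. The latter is a self-adjoint group.

\begin{theorem}\label{teo_classification}
For a self-adjoint group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] every solution of \eqref{eq_inclusion} is real analytic;
\item[(ii)] every solution on $\rr^n$ is of class $C^1$ on some nonempty open set;
\item[(iii)] there is no invariant subspace $W\neq\{0\}$ such that $G_W^0$ is noncompact and absolutely irreducible on $W$.
\end{itemize}
\end{theorem}

For irreducible $G$, this is \eqref{eq_intro_dichotomy}. To single out the groups with only affine solutions, recall that the \emph{first prolongation} $\g^{(1)}$ is the space of symmetric bilinear maps $B:\rr^n\times\rr^n\to\rr^n$ such that $B(v,\cdot)\in\g$ for every $v$.

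\begin{corollary}\label{cor_affine}
Let $G$ be a self-adjoint group. All solutions on connected open sets are affine if and only if \textup{(iii)} holds and $\g^{(1)}=\{0\}$.
\end{corollary}

\begin{proof}
If $u$ is a smooth solution, then $(Du)^{-1}D^2u$ takes values in $\g^{(1)}$. Conversely, let $0\neq B\in\g^{(1)}$. The local flow $\phi_t$ of the vector field $B(x,x)/2$ satisfies $D\phi_t\in G$ and $D^2\phi_t(0)=tB$. The statement now follows from \cref{teo_classification}.
\end{proof}

\subsection{Asymptotic directions of a group}
Let $G$ be as in \cref{teo_flexible}, and set $S=G\cap SL(n,\rr)$. The center of $\g$ consists of scalar matrices. Hence either $\g$ is traceless, or $I\in\g$. In both cases, $\g$ contains the traceless part of each of its elements and $G\subseteq\rr_+S$. In particular, $S$ spans $\MM$.

Since $G$ is noncompact, $\g$ contains nonzero symmetric matrices. Among those with nonnegative trace, choose $H$ so that the eigenspace $V$ of the largest eigenvalue has the least possible dimension. This eigenvalue is positive, and we normalize it to be $1$. Let $P$ be the orthogonal projection onto $V$.

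\begin{lemma}\label{lem_asymptotic}
With this notation, the following hold.
\begin{itemize}
\item[(i)] There is $\gamma\in[0,1)$ such that $\dist(t\,gPg',\Sigma_G)\leq C(g,g')\,t^\gamma$ for all $g,g'\in S$ and $t\geq1$.
\item[(ii)] If $\dim V\geq2$, no nonzero linear function is nonpositive on $SPS$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma\in[0,1)$ be an upper bound for the other eigenvalues of $H$. For $t\geq1$, the matrix $\exp((\log t)H)=tP+O(t^\gamma)$ has determinant $t^{\tr H}\geq1$. Multiplying it by $g$ and $g'$ gives (i).

To prove (ii), write $\g=\g_-\oplus\g_0\oplus\g_+$ according to the sign of the eigenvalues of $\mathrm{ad}\,H$. Then $\g_+V=\{0\}$, the algebra $\g_0$ preserves $V$ and is stable under transposition, and $\g_-\rr^n\subseteq V^\perp$.

Every symmetric $H'\in\g_0$ acts on $V$ as a scalar. Indeed, we may assume that $H'$ is traceless. If it were not scalar on $V$, then $H+\eps H'$ would contradict the minimality of $\dim V$ for small $\eps>0$.

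Consider the compact group $K_0=\{k\in G\cap SO(n):kH=Hk\}\subseteq S$, and suppose that it fixes a nonzero vector $v\in V$. The skew-symmetric elements of $\g_0$ then annihilate $v$, so $\g_0v\subseteq\rr v$. By the Poincar\'e--Birkhoff--Witt theorem, the $\g$-submodule generated by $v$ is contained in $\rr v+V^\perp$. This contradicts irreducibility, since $\dim V\geq2$. Therefore $\int_{K_0}kP\,dk=0$, where $dk$ is the Haar measure.

Let $\ell$ be linear and nonpositive on $SPS$. For $g,g'\in S$, the continuous function $k\mapsto\ell(gkPg')$ is nonpositive on $K_0$ and has zero mean. Hence $\ell(gPg')=0$. Since $S$ spans $\MM$, so does $SPS$, and $\ell=0$.
\end{proof}

\subsection{Proofs of \cref{teo_flexible} and \cref{teo_classification}}

\begin{proof}[Proof of \cref{teo_flexible}]
By \cref{lem_asymptotic}(i), $SPS$ is contained in the asymptotic cone of $\Sigma_G$. If $\dim V\geq2$, we conclude by \cref{lem_asymptotic}(ii) and \cref{cor_KK}.

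If $\dim V=1$, then $P=v\otimes v$ and $SPS=\{a\otimes b:a,b\in Sv\}$. The orbit $Sv$ contains a basis of $\rr^n$. After normalizing it, we may apply \cref{prop_cone} with any $s\in[1,2)$.

The second case occurs whenever $\g$ contains a symmetric matrix with simple largest eigenvalue. This is clear for $n=1$. For $n\geq2$, the traceless part of that matrix competes in the choice of $H$.
\end{proof}

\begin{proof}[Proof of \cref{teo_classification}]
Clearly (i) implies (ii). If (iii) fails for $W$, then \cref{teo_flexible} gives a solution $v$ on $W$, for the group $G_W^0$, whose gradient is unbounded on every open set. The map $u(x+z)=v(x)+z$, with $x\in W$ and $z\in W^\perp$, violates (ii).

Assume (iii), and decompose $\rr^n=W_1\oplus\cdots\oplus W_m$ orthogonally into irreducible subspaces. On a product of balls, a solution has block diagonal gradient, so it has the form $(u_1(x_1),\ldots,u_m(x_m))$. Fix $i$. By Fubini's theorem, we can freeze the variables $x_j$, $j\neq i$, so that $Du\in G$ for a.e.~$x_i$. Hence there is $A_i\in GL(W_i)$ such that $A_i^{-1}Du_i\in G_{W_i}$ a.e. By \cref{lem_classical}, it suffices to prove the following claim for $W=W_i$: either $G_W\subseteq SO(W)$, or $G_W$ lies in a linear subspace of $\End(W)$ without rank-one matrices.

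If $G$ is not absolutely irreducible on $W$, it commutes there with a complex structure. No rank-one matrix does so, and the claim holds. Assume from now on that $G$ is absolutely irreducible on $W$.

The Lie algebra $\g_W$ of $G_W$ is the ideal of the elements of $\g$ which vanish on $W^\perp$. Let $\h$ be a complementary ideal. For $A\in G_W$ and $Z\in\h$, the matrix $AZA^{-1}-Z$ belongs to $\h$, because $G$ is connected, and it vanishes on $W^\perp$. It is therefore zero, so $G_W$ commutes with $\h$.

Suppose that $\h$ does not act on $W$ by scalars. Since the center of $\g$ does, $[\h,\h]$ acts nontrivially on $W$. Its common kernel in $W$ is $G$-invariant, hence trivial. The image of a rank-one endomorphism of $W$ commuting with $\h$ would be an $\h$-invariant line, and would be annihilated by $[\h,\h]$. So the commutant of $\h$ in $\End(W)$ has no rank-one element, and the claim holds.

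Suppose finally that $\h$ acts on $W$ by scalars. Then $G_W^0$ is absolutely irreducible on $W$, and it is compact by (iii). Thus $\g_W$ has no nonzero symmetric element. Let $A=k\exp Z$ be the Cartan decomposition of $A\in G_W$. Since $\exp(2Z)=A^TA$ is the identity on $W^\perp$, we have $Z\in\g_W$. Hence $Z=0$ and $A\in SO(W)$.
\end{proof}

\section{Sobolev isometries in indefinite signature}\label{sec:isometries}
In this section $1\leq p\leq q$ and $n=p+q\geq3$. We write $x=(x',x'')\in\rr^p\times\rr^q$, and let $\eta$ be the matrix of the form $|x'|^2-|x''|^2$. The group $G=SO_0(p,q)$ is the identity component of $\{A:A^T\eta A=\eta\}$.

\begin{theorem}\label{teo_isometries}
Let $G=SO_0(p,q)$.
\begin{itemize}
\item[(i)] If $\Om$ is connected, every solution in $W^{1,p+1}_\loc(\Om;\rr^n)$ is affine.
\item[(ii)] For every $s\in[1,2)$ there is an $s$-flexible matrix for $G$. For $1\leq s<p$, every matrix is $s$-flexible for $G$.
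\end{itemize}
In particular, all the $W^{1,s}_\loc$ solutions for the Lorentz group $SO_0(1,n-1)$ are locally affine if and only if $s\geq2$.
\end{theorem}

\subsection{The graph of a solution}
Fix a solution $u\in W^{1,p+1}_\loc(\Om;\rr^n)$. Let $\Phi(x)=(x,u(x))$, with values in $O=\Om\times\rr^n$. On $O$ we use both the coordinates $(x,y)$ and
\[
X=(y',x''),\qquad Y=(x',y''),
\]
and we write $X(x)$, $Y(x)$ for their values at $\Phi(x)$. In block form,
\[
Du=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad DX=\begin{pmatrix}a&b\\0&I\end{pmatrix},\qquad DY=\begin{pmatrix}I&0\\c&d\end{pmatrix}.
\]
The diagonal blocks of an element of $G$ are invertible, so their determinants are positive by connectedness. The identity $Du^T\eta\,Du=\eta$ says that $|DX\,v|=|DY\,v|$ for every $v\in\rr^n$. Therefore, almost everywhere,
\begin{equation}\label{eq_PG}
DY=R\,DX\quad\text{with }R\in SO(n),\qquad J\coloneqq\det DX=\det DY>0.
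\end{equation}
At most $p$ singular values of an element of $G$ exceed $1$. Hence
\begin{equation}\label{eq_minors}
\text{all minors of $Du$ are bounded by $|Du|^p$, and belong to $L^{(p+1)/p}_\loc(\Om)$.}
\end{equation}
In particular, $\mu=\Phi_\#(J\,dx)$ is a Radon measure on $O$.

\begin{lemma}\label{lem_ultra}
For every $\psi\in C^\infty_c(O)$, one has $\int(\Delta_X\psi-\Delta_Y\psi)\,d\mu=0$.
\end{lemma}

\begin{proof}
If $\alpha$ is a closed form in $L^{(p+1)/p}_\loc$ and $g\in W^{1,p+1}_\loc$, then $d(g\alpha)=dg\wedge\alpha$, as one sees by mollifying $g$. By \eqref{eq_minors} and induction on the degree, all the forms $du^{i_1}\wedge\cdots\wedge du^{i_k}$ are closed (cf.~\cite{MQY,GMS}). Consequently,
\[
\int_\Om d(\psi\circ\Phi)\wedge\Phi^*\omega=0
\]
for every constant $(n-1)$-form $\omega$ on $\rr^{2n}$. Choose for $\omega$ the product of all the $dX_m$ with $m\neq j$, and then the product of all the $dY_m$ with $m\neq l$. By \eqref{eq_PG},
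\[
\int_\Om\Big(\partial_{X_j}\psi+\sum_lR_{lj}\partial_{Y_l}\psi\Big)J\,dx=0,\qquad\int_\Om\Big(\partial_{Y_l}\psi+\sum_jR_{lj}\partial_{X_j}\psi\Big)J\,dx=0,
\]
where the derivatives of $\psi$ are evaluated at $\Phi(x)$. Apply the first identity to $\partial_{X_j}\psi$ and sum over $j$. Apply the second to $\partial_{Y_l}\psi$ and sum over $l$. The mixed terms coincide, and subtracting proves the lemma.
\end{proof}

Next we show that $\mu$ is carried by a multivalued function of $X$, in the spirit of \cite{Al}, whose sheets are affine.

\begin{lemma}\label{lem_planes}
Every point of $O$ has a neighborhood in which $\mu$ is a finite, possibly empty, sum of positive multiples of the Hausdorff measures $\mathcal H^n$ on affine $n$-planes.
\end{lemma}

\begin{proof}
Let $(X_0,Y_0)\in U\times V\Subset O$, where $U$ and $V$ are balls in the variables $X$ and $Y$.

\smallskip\noindent
{\bf Step 1. The fibers.} For $\chi\in C^\infty_c(V)$, let $h_\chi$ be the projection to $U$ of the measure $\chi(Y)\mu$ on $U\times V$. By \cref{lem_ultra},
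\begin{equation}\label{eq_bootstrap}
\Delta h_\chi=h_{\Delta\chi}\qquad\text{in $U$.}
\end{equation}
Thus $\Delta^kh_\chi$ is a measure for every $k$, and $h_\chi$ is a smooth function by elliptic regularity. For every $X\in U$, the positive functional $\chi\mapsto h_\chi(X)$ is a Radon measure $m_X$ on $V$. The map $X\mapsto m_X$ is weakly$^*$ continuous, and $\mu=\int\delta_X\otimes m_X\,dX$ on $U\times V$.

Up to a null set, $\Om$ is a countable disjoint union of measurable sets on which $u$ is Lipschitz. Apply the area formula \cite[3.1.8 and 3.2.5]{Fe} to the map $x\mapsto X(x)$, whose Jacobian is $J$. It shows that, for a.e.~$X$, the measure $m_X$ is a locally finite sum of Dirac masses with integer weights. Such measures form a weakly$^*$ closed set, so the same holds for every $X\in U$.

Choose a ball $V_0\Subset V$, centered at $Y_0$, whose closure contains no atom of $m_{X_0}$ other than $Y_0$. Let $V_1$ be the concentric ball of half the radius, and set $Q=m_{X_0}(\{Y_0\})$. By continuity and integrality, there is a ball $U_0$ centered at $X_0$ such that
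\[
m_X(V_0)=m_X(V_1)=Q\qquad\text{for every $X\in U_0$.}
\]
If $Q=0$ we are done, so assume $Q\geq1$.

\smallskip\noindent
{\bf Step 2. Analyticity of the moments.} For a polynomial $P$, set $\sigma_P(X)=\int_{V_0}P\,dm_X$. Take $\chi\in C^\infty_c(V_0)$ equal to $1$ on $V_1$. Then $\sigma_P=h_{\chi P}$ on $U_0$, and \eqref{eq_bootstrap} gives $\Delta\sigma_P=\sigma_{\Delta P}$ there. Hence $\sigma_P$ is polyharmonic, and therefore real analytic, on $U_0$.

\smallskip\noindent
{\bf Step 3. The sheets.} Choose $X_1\in U_0$ at which the number $r$ of distinct atoms of $m_X$ in $V_0$ is maximal. By continuity and maximality, on a ball $U_1$ around $X_1$ we have
\begin{equation}\label{eq_sheets}
m_X|_{V_0}=\sum_{i=1}^rq_i\,\delta_{v_i(X)},
\end{equation}
with constant weights $q_i$ and with the points $v_i(X)$ in small disjoint balls. If $\chi_i$ is a cut-off function for the $i$-th ball, the components of $v_i$ are $h_{\chi_iY_l}/q_i$. So $v_i$ is smooth.

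Let $E_i=\{x:X(x)\in U_1,\ Y(x)=v_i(X(x))\}$. The gradient of a Sobolev function vanishes a.e.~on its zero set. By \eqref{eq_PG}, it follows that $Dv_i(X(x))=R(x)\in SO(n)$ for a.e.~$x\in E_i$. The image under $X$ of the measure $J\,dx$ on $E_i$ is $q_i$ times the Lebesgue measure on $U_1$. Thus $Dv_i\in SO(n)$ on $U_1$, and $v_i$ is affine by \cref{lem_classical}(i).

Extend the $v_i$ affinely. For every polynomial $P$, the identity $\sigma_P=\sum_iq_iP\circ v_i$ holds on $U_1$. By Step 2 it holds on $U_0$. A finitely supported measure is determined by its moments, so \eqref{eq_sheets} holds for all $X\in U_0$. This is the required description of $\mu$ on $U_0\times V_0$.
\end{proof}

\subsection{Matrices of low rank}
The following lemma provides the laminates for the second part of \cref{teo_isometries}(ii).

\begin{lemma}\label{lem_lowrank}
Every matrix of rank at most $p-1$ is the barycenter of a laminate supported in the asymptotic cone of $G$.
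\end{lemma}

\begin{proof}
Let $F$ have rank at most $p-1$. Write $F^T\eta F=\sum_{j=1}^r\eps_j\xi_j\otimes\xi_j$, with $\eps_j=\pm1$ and with linearly independent vectors $\xi_j$ in the image of $F^T$. Suppose $r\geq1$. The $\eta$-orthogonal complement of the image of $F$ has codimension at most $p-1$, so it meets both $\rr^p\times\{0\}$ and $\{0\}\times\rr^q$ nontrivially. It therefore contains a vector $v$ with $v^T\eta v=-\eps_r$. Split $F$ into $F_\pm=F\pm v\otimes\xi_r$. Then
\[
F_\pm^T\eta F_\pm=\sum_{j<r}\eps_j\xi_j\otimes\xi_j,
\]
and the image of $F_\pm^T$ is contained in that of $F^T$. Iterating, we reach atoms of rank at most $p-1$ with $F^T\eta F=0$.

Now apply the same procedure to $F^T$. It does not enlarge the image of $F$. We end with atoms $K$ of rank $k\leq p-1$ such that the images of both $K$ and $K^T$ are totally isotropic.

Set $n_i^\pm=(e_i\pm e_{p+i})/\sqrt2$. Let $z_1,\ldots,z_k$ be a Euclidean orthonormal basis of a totally isotropic subspace. Then the vectors $\sqrt2z_i'$ are orthonormal in $\rr^p$, and the vectors $\sqrt2z_i''$ are orthonormal in $\rr^q$. Since $k<p\leq q$, some element of $SO(p)\times SO(q)$ maps each $n_i^+$ to $z_i$. By the singular value decomposition,
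\[
K=k_1\Big(\sum_{i=1}^k\sigma_i\,n_i^+\otimes n_i^+\Big)k_2,\qquad\text{with $\sigma_i>0$ and $k_1,k_2\in SO(p)\times SO(q)$.}
\]
Let $B_t\in G$ multiply $n_i^\pm$ by $(t\sigma_i)^{\pm1}$ for $i\leq k$, and fix the orthogonal complement of these vectors. Then $k_1B_tk_2=tK+O(1)$ as $t\to+\infty$, so $K$ lies in the asymptotic cone.
\end{proof}

\subsection{Proof of \cref{teo_isometries}}

\begin{proof}[Proof of \textup{(i)}]
By \cref{lem_planes}, there is an affine $n$-plane $\Pi$ with $\mu(\Pi\cap O)>0$. The set $E=\Phi^{-1}(\Pi)$ has positive measure, and at a.e.~point of $E$ the graph of $Du$ is parallel to $\Pi$. Hence $\Pi$ is the graph of an affine map $\ell$, and $E=\{u=\ell\}$.

Fix $x_0\in\Om$. By \cref{lem_planes}, near $(x_0,\ell(x_0))$ the restriction of $\mu$ to $\Pi$ is either zero or a positive multiple of $\mathcal H^n$. The projection to $\Om$ of this restriction is $J\mathbf 1_E\,dx$. So, in a neighborhood of $x_0$, either $E$ or its complement is negligible. As $\Om$ is connected and $|E|>0$, we conclude that $u=\ell$ a.e.
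\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The group $G=\Sigma_G$ is noncompact and self-adjoint, and it is absolutely irreducible because $n\geq3$. Its Lie algebra contains $e_1\otimes e_{p+1}+e_{p+1}\otimes e_1$, whose largest eigenvalue is simple. The first assertion follows from \cref{teo_flexible}.

Let $1\leq s<p$ and $f=w_s^\lam$. Then $0\leq f(F)\leq(1+|F|)^s$, and by \cref{lem_lowrank} $f$ vanishes on the matrices of rank at most $p-1$. We lower the rank as in \cite{FMO,LM,KMSX}. Assume that $f$ vanishes on the matrices of rank less than $k$, where $k\geq p$. Let $F=R_1+\cdots+R_k$, with each $R_i$ of rank one. The function $\phi(t_1,\ldots,t_k)=f(\sum t_iR_i)$ is convex in each variable, and vanishes when some $t_i$ is zero. Hence, for $\lambda>1$,
\[
f(F)=\phi(1,\ldots,1)\leq\lambda^{-k}\phi(\lambda,\ldots,\lambda)\leq C\lambda^{s-k}.
\]
Letting $\lambda\to\infty$ gives $f(F)=0$. By induction $f\equiv0$, and \cref{prop_transfer} applies.
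\end{proof}

\section{Examples and connection with existing results}\label{sec:connection}

\subsection{Examples}
By \cref{teo_classification}, noncompactness alone does not produce irregular solutions. There are none for $U(k,l)$ or $SO(m,\mathbb C)$ acting on their complex vector spaces. There are none for $SO_0(1,1)$, which is reducible and has $G_W=\{I\}$ for both null lines $W$.

On the other hand, \cref{teo_flexible} applies to $\rr_+K$ for every compact, connected, absolutely irreducible group $K\subseteq SO(n)$. An example is the conformal version of $G_2\subset SO(7)$. It also applies, with every $s<2$, to all nontrivial irreducible representations of split simple groups, since their highest weight spaces are lines.

\subsection{Comparison with earlier work}
For the conformal group, the existence of irregular solutions is due to Iwaniec and Martin \cite{IM}. They reach every $s<n/2$, whereas \cref{cor_KK} only gives some $s>1$. The phenomenon closest to \cref{teo_isometries} was found by Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX,KMSX2}. They show that $2$ is the sharp exponent for the rigidity of the product structure of $\rr^m\times\rr^m$, $m\geq2$. The general framework of \cite{KMSX} produces solutions with arbitrary affine boundary values, as \cref{prop_transfer} does. This is impossible for the Lorentz group, where the upper left entry of $Du$, and hence of its average, is at least $1$. Staircase laminates confined to an open set of matrices also appear in \cite{AFS,BKMSV}, for elliptic equations.

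The quantitative rigidity theorem of \cite{FJM} and its extensions \cite{LLP,Bo} concern compact sets of matrices, so they do not address the escape to infinity studied here. The irregular solutions for the Lorentz group preserve the causal order on $\rr^n$, since their gradients preserve the future cone. This is consistent with Zeeman's theorem \cite{Ze}, which concerns bijections preserving the order in both directions.

\subsection{Remaining questions}
We do not know the critical exponent for $SO_0(p,q)$ when $p\geq2$, beyond the fact that it lies in $[p,p+1]$. Our classification also leaves out nonreductive and disconnected groups. Disconnected groups can be flexible even in the Lipschitz class: by \cite{KMSX2}, there are nonaffine bi-Lipschitz solutions for the group of diagonal and antidiagonal matrices in $SL(2,\rr)$, whose diagonal subgroup has only affine solutions.

\begin{thebibliography}{99}
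\bibitem{Al} F.~J. Almgren, Jr. \emph{Almgren's big regularity paper}. World Scientific, 2000.
\bibitem{AR} A.~Arroyo-Rabasa. New projection and Korn estimates for a class of constant-rank operators on domains. arXiv:2109.14602.
\bibitem{AFS} K.~Astala, D.~Faraco, and L.~Sz\'ekelyhidi, Jr. Convex integration and the $L^p$ theory of elliptic equations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 7:1--50, 2008.
\bibitem{AI} T.~Ya. Azizov and I.~S. Iokhvidov. \emph{Linear operators in spaces with an indefinite metric}. Wiley, 1989.
\bibitem{Bo} M.~Borken. A characterization of submanifolds of $\rr^{m\times n}$ satisfying optimal rigidity estimates. arXiv:2609.13218.
\bibitem{BKMSV} I.~Buchowiec, P.~Kamthorntaksina, K.~Mazowiecka, A.~Schikorra, and A.~Vincent. A remark on staircase laminates in restricted sets. arXiv:2602.16407.
\bibitem{CFM} S.~Conti, D.~Faraco, and F.~Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. \emph{Arch. Ration. Mech. Anal.}, 175:287--300, 2005.
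\bibitem{Fa} D.~Faraco. Milton's conjecture on the regularity of solutions to isotropic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 20:889--909, 2003.
\bibitem{FMO} D.~Faraco, C.~Mora-Corral, and M.~Oliva. Sobolev homeomorphisms with gradients of low rank via laminates. \emph{Adv. Calc. Var.}, 11:111--138, 2018.
\bibitem{Fe} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.
\bibitem{FJM} G.~Friesecke, R.~D. James, and S.~M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.}, 55:1461--1506, 2002.
\bibitem{GMS} M.~Giaquinta, G.~Modica, and J.~Sou\v{c}ek. \emph{Cartesian currents in the calculus of variations I}. Springer, 1998.
\bibitem{IM} T.~Iwaniec and G.~Martin. Quasiregular mappings in even dimensions. \emph{Acta Math.}, 170:29--81, 1993.
\bibitem{KK} B.~Kirchheim and J.~Kristensen. On rank one convex functions that are homogeneous of degree one. \emph{Arch. Ration. Mech. Anal.}, 221:527--558, 2016.
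\bibitem{KMSX} B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi, Jr., and X.~Xie. Rigidity of Euclidean product structure: breakdown for low Sobolev exponents. arXiv:2403.20265.
\bibitem{KMSX2} B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi, Jr., and X.~Xie. Sobolev mappings of Euclidean space and product structure. arXiv:2603.05979.
\bibitem{Kn} A.~W. Knapp. \emph{Representation theory of semisimple groups}. Princeton University Press, 1986.
\bibitem{LLP} X.~Lamy, A.~Lorent, and G.~Peng. Quantitative rigidity of differential inclusions in two dimensions. arXiv:2208.08526.
\bibitem{LM} Z.~Liu and J.~Mal\'y. A strictly convex Sobolev function with null Hessian minors. \emph{Calc. Var. Partial Differential Equations}, 55, 2016.
\bibitem{Mo} G.~D. Mostow. Self-adjoint groups. \emph{Ann. of Math. (2)}, 62:44--55, 1955.
\bibitem{Mu} S.~M\"uller. Variational models for microstructure and phase transitions. In \emph{Lecture Notes in Math.} 1713, pages 85--210. Springer, 1999.
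\bibitem{MQY} S.~M\"uller, T.~Qi, and B.~S. Yan. On a new class of elastic deformations not allowing for cavitation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 11:217--243, 1994.
\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math. (2)}, 157:715--742, 2003.
\bibitem{Or} D.~Ornstein. A non-inequality for differential operators in the $L_1$ norm. \emph{Arch. Ration. Mech. Anal.}, 11:40--49, 1962.
\bibitem{Re} Yu.~G. Reshetnyak. Liouville's conformal mapping theorem under minimal regularity hypotheses. \emph{Sibirsk. Mat. Zh.}, 8:835--840, 1967.
\bibitem{Ya} B.~Yan. A linear boundary value problem for weakly quasiregular mappings in space. \emph{Calc. Var. Partial Differential Equations}, 13:295--310, 2001.
\bibitem{Ze} E.~C. Zeeman. Causality implies the Lorentz group. \emph{J. Math. Phys.}, 5:490--493, 1964.
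\end{thebibliography}

\end{document}
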